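\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Sn}{\mathfrak{S}(N)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[An elementary construction of the $\mathfrak{S}(\infty)$-master field]
{Random transpositions, ramified coverings and an elementary construction of the $\mathfrak{S}(\infty)$-master field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Gabriel proved that the Wilson loops of the $\Sn$-Yang-Mills measure, and with them the normalized traces of the monodromies of a random ramified covering of the disk of degree $N$, converge in probability to a deterministic continuous function of the rectifiable loop. We give a short and elementary proof of this theorem.

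For a polygonal loop we follow one sheet along the loop and sum over the set of sheets that it visits. To reach all rectifiable loops we use the Hamming distance, in which the holonomy of a small loop is quadratic in its length. Neither partition algebras nor an extension theorem for holonomy fields are needed. The proof also expresses the limit as a series over trees, gives it an explicit modulus of continuity, and applies to every convergent evanescent sequence of conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

A planar Yang-Mills measure assigns a random element of a compact group to every rectifiable path, in a way compatible with concatenation \cite{Levy1, Gabholo}. For the unitary groups, the normalized traces of these elements have a deterministic limit in large dimension, called the master field. It was constructed by M.~Anshelevich and A.~N.~Sengupta \cite{AS} and by T.~L\'evy \cite{Levymaster}. For finite groups, T.~L\'evy showed in \cite{Levy1} that the measure describes the monodromy of a random ramified bundle. In \cite{Gab3}, F.~Gabriel proved that a master field also exists for the symmetric groups, and deduced a law of large numbers for random ramified coverings of the disk. These are Theorems 3.3 and 4.2 of that article.

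His proof, which is the only one we know of, has two steps. The holonomy of a polygonal loop is a word in independent random walks. Such words are handled with the Schur-Weyl-Jones duality and the theory of $\mathcal{P}$-cumulants, $\mathcal{P}$-freeness and $\mathcal{P}$-L\'evy processes, built in the two companion articles \cite{Gab1, Gab2}. The traffic independence of C.~Male \cite{Male} is another general theory for joint limits of this kind. The second step goes from polygonal to rectifiable loops. It rests on the extension theorem of T.~L\'evy (Theorem 3.3.1 of \cite{Levy1}), in the version uniform in $N$ due to G.~C\'ebron, A.~Dahlqvist and F.~Gabriel \cite{CDG}. For the unitary groups on the sphere, A.~Dahlqvist and J.~Norris \cite{DN} carry out this step with dyadic approximations.

In this article, each step is replaced by a direct argument of about one page. For the first, the normalized trace of a permutation is its fraction of fixed points. One more transposition changes it by $O(1/N)$, so it is concentrated. Its mean is the probability that one particle returns to its starting point. This particle visits a bounded number of sites on average, and the probability that it returns after visiting exactly $m$ sites has a limit which can be written down.

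For the second step we change the distance. In the Hilbert-Schmidt distance used in \cite{Gab3}, a loop of length $\varepsilon$ can have a holonomy of size $\varepsilon$. The errors made by replacing $n$ arcs by their chords then add up to a quantity of order one, and a finer analysis is required. In the Hamming distance the size is $O(\varepsilon^2)$, whatever the self-intersections of the loop, and the triangle inequality is enough. Besides elementary facts on Poisson processes, planar graphs and covering spaces, the only result we quote is the Poincar\'e inequality for Poisson processes.

Several of these ideas have a history. Following one point through a word in random permutations is the method of A.~Nica \cite{Nica}. For the powers of a single random walk, our particle is the cyclic time random walk of B.~T\'oth \cite{Toth} and O.~Angel \cite{Angel}. Lemma \ref{lem:limit} is modelled on the count of tree components in a random graph by P.~Erd\H{o}s and A.~R\'enyi \cite{ER}. Random graphs were applied to a single random walk on $\Sn$ in \cite{BD, Schramm, Beres}, and Gabriel already suggests in \cite{Gab3} that some of his results on one walk might be obtained in this way. Finally, adding up $n$ errors of order $n^{-2}$ is the usual way of constructing integrals along paths of finite length.

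\subsection{Layout}
Section \ref{sec:walks} deals with words in independent random walks. In Section \ref{sec:YM} we prove the convergence of the Wilson loops (Theorem \ref{th:master}), and in Section \ref{sec:cov} its version for ramified coverings (Theorem \ref{th:cov}). Two values of the master field are computed in Section \ref{sec:comp}. Section \ref{sec:classes} is not needed for these two theorems: it gives the extension to other conjugacy classes announced in Remark 3.2 of \cite{Gab3}. We do not revisit the other results of \cite{Gab3} on random walks, such as the computation of log-cumulants.

\section{Convergence of words in random walks on $\Sn$}
\label{sec:walks}

\subsection{Notation and a reminder}
Let $N\geq 2$. We write $[N]=\{1,\dots,N\}$, and $\T_N$ for the set of transpositions of $[N]$. For $\sigma\in\Sn$, let $\tr(\sigma)=\frac1N \mathrm{Tr}(\sigma)$ be its fraction of fixed points, and let $\|\sigma\|=1-\tr(\sigma)$. The \emph{Hamming distance}
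\[
d_H(\sigma,\sigma')=\|\sigma^{-1}\sigma'\|=\frac1N\#\{i:\sigma(i)\neq\sigma'(i)\}
\]
is invariant under inversion and under translations on both sides, and
\begin{equation}\label{eq:lip}
|\tr(\sigma)-\tr(\sigma')|\leq d_H(\sigma,\sigma').
\end{equation}
A point fixed by $\sigma_1,\dots,\sigma_r$ is fixed by the group they generate. Hence for every word $w$ in $r$ letters and their inverses, \emph{however long},
\begin{equation}\label{eq:support}
\|w(\sigma_1,\dots,\sigma_r)\|\leq\|\sigma_1\|+\dots+\|\sigma_r\|.
\end{equation}

The \emph{random walk by transpositions} $(S^N_t)_{t\geq0}$ starts from the identity and is multiplied on the left, at rate $N/2$, by a uniform transposition. This is the normalization of \cite{Gab3}. Each jump has size $2/N$, so
\begin{equation}\label{eq:linear}
\E\|S^N_t\|\leq t.
\end{equation}

We recall the Poincar\'e inequality (see \cite{LP}). If $\Pi$ is a Poisson point process with finite intensity measure $\mu$, and $f$ is a bounded measurable function of $\Pi$, then
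\begin{equation}\label{eq:poincare}
\Var f(\Pi)\leq\int \E\big[(f(\Pi+\delta_z)-f(\Pi))^2\big]\,\mu(dz).
\end{equation}

\subsection{The theorem of convergence}
Throughout this section we fix positive reals $t_1,\dots,t_r$ with sum $a$, and a word $w=x_{j_k}^{e_k}\cdots x_{j_1}^{e_1}$, with indices in $[r]$ and exponents $\pm1$. Let $I_1,\dots,I_r$ be disjoint intervals of lengths $t_1,\dots,t_r$, and let $I$ be their union. The product of $I$ with a finite set always carries the product of the Lebesgue and counting measures.

\begin{definition}
Let $\xi$ be a finite family of points of $I\times\T_m$ with distinct first coordinates. A clock sweeps the intervals $I_{j_1},\dots,I_{j_k}$ in turn, forwards when the exponent is $1$ and backwards when it is $-1$. A \emph{particle driven by $\xi$} lives on $[m]$. Whenever the clock passes through a time $s$ with $(s,\tau)\in\xi$, the transposition $\tau$ is applied to its position.

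Start the particle at $1$. We set $\chi(\xi)=1$ if it visits all of $[m]$ and ends at $1$, and $\chi(\xi)=0$ otherwise. We let $\mathcal{O}(\xi)$ be the set of pairs $(s,i)\in I\times[m]$ such that the particle is at $i$ during at least one passage of the clock through $s$. The measure of $\mathcal{O}(\xi)$ is denoted by $A(\xi)$.
\end{definition}

\begin{theorem}\label{th:words}
Let $\sigma_1,\dots,\sigma_r$ be independent, with $\sigma_j$ distributed as $S^N_{t_j}$. As $N$ goes to infinity, $X_N=\tr w(\sigma_1,\dots,\sigma_r)$ converges in $L^2$ to the constant $\sum_{m\geq1}u_m$, where
\begin{equation}\label{eq:um}
u_m=\frac{1}{((m-1)!)^2}\int_{(I\times\T_m)^{m-1}}\chi(\xi)\,e^{-A(\xi)}\,d\xi .
\end{equation}
For $m=1$, the integral is the value at the empty family.
\end{theorem}

\subsection{Preliminary results}
Let $\Pi$ be a Poisson process on $I\times\T_N$ with constant density $\frac1{N-1}$. Its mean number of points is $aN/2$. We realize $\sigma_j$ by applying, in order of time, the transpositions of $\Pi$ whose times lie in $I_j$. A particle driven by $\Pi$ and started at $i$ then ends at $w(\sigma_1,\dots,\sigma_r)(i)$. Let $V$ be the set of sites visited by the particle started at $1$.

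\begin{lemma}\label{lem:bounds}
We have $\Var X_N\leq 2ak^2/N$, and $\Prob(\#V>M)\leq ak/M$ for every integer $M\geq1$.
\end{lemma}

\begin{proof}
Adding a point to $\Pi$ moves one $\sigma_j$ by $2/N$ in Hamming distance. It therefore changes $X_N$ by at most $2k/N$, and (\ref{eq:poincare}) gives $\Var X_N\leq\frac{aN}{2}\left(\frac{2k}{N}\right)^2$.

Now start one particle from each site. The clock meets each point of $\Pi$ at most $k$ times, and each time exactly two particles jump. The mean total number of jumps is thus at most $akN$. By symmetry, the particle started at $1$ makes at most $ak$ jumps on average. It makes at least $M$ jumps when $\#V>M$, so Markov's inequality gives the second bound.
\end{proof}

For $m\leq N$, let $\mathcal{E}_m$ be the event that $V=[m]$ and that the particle ends at $1$.

\begin{lemma}\label{lem:limit}
For every fixed $m\geq1$, $\binom{N-1}{m-1}\Prob(\mathcal{E}_m)$ converges to $u_m$.
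\end{lemma}

\begin{proof}
Let $\Pi_m=\Pi\cap(I\times\T_m)$. The particles driven by $\Pi$ and by $\Pi_m$ move together as long as the first one stays in $[m]$. It leaves $[m]$ if and only if $\Pi$ has a point $(s,(i\;j))$ with $(s,i)\in\mathcal{O}(\Pi_m)$ and $j>m$. Given $\Pi_m$, the number of such points is Poisson with mean $\frac{N-m}{N-1}A(\Pi_m)$. Therefore
\[
\Prob(\mathcal{E}_m)=\E\Big[\chi(\Pi_m)\,e^{-\frac{N-m}{N-1}A(\Pi_m)}\Big].
\]
We split this expectation according to $\#\Pi_m$, which is Poisson with mean $\theta_N=\frac{a}{N-1}\binom m2$. Fewer than $m-1$ transpositions cannot connect $[m]$, so $\chi(\Pi_m)=0$ if $\#\Pi_m<m-1$. The event $\#\Pi_m\geq m$ has probability $O(N^{-m})$. Hence
\[
\Prob(\mathcal{E}_m)=\frac{e^{-\theta_N}}{(m-1)!\,(N-1)^{m-1}}\int_{(I\times\T_m)^{m-1}}\chi(\xi)\,e^{-\frac{N-m}{N-1}A(\xi)}\,d\xi+O(N^{-m}).
\]
It remains to multiply by $\binom{N-1}{m-1}\sim\frac{N^{m-1}}{(m-1)!}$ and to use bounded convergence.
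\end{proof}

\subsection{Proof of Theorem \ref{th:words}}
\label{sec:proofwords}
The law of $\Pi$ is invariant under relabelling of the sites. So $\E X_N$ is the probability that the particle started at $1$ ends at $1$, and the $\binom{N-1}{m-1}$ possible values of $V$ of size $m$ contribute equally to it. By Lemma \ref{lem:bounds}, for $N\geq M$,
\[
0\leq \E X_N-\sum_{m=1}^M\binom{N-1}{m-1}\Prob(\mathcal{E}_m)\leq\frac{ak}{M}.
\]
Let $N$ and then $M$ go to infinity. Lemma \ref{lem:limit} gives $\E X_N\to\sum_{m\geq1}u_m$. Since $\Var X_N\to0$, the theorem follows. \qed

\subsection{Other conjugacy classes}
\label{sec:classes}
Let $\lambda_N$ be a non-trivial conjugacy class of $\Sn$. Suppose that its elements move $\kappa_N$ points and have $\lambda_N(i)$ points of period $i$. The \emph{$\lambda_N$-random walk} is multiplied at rate $N/\kappa_N$ by a uniform element of $\lambda_N$, so it also satisfies (\ref{eq:linear}). As in \cite{Gab3}, the sequence $(\lambda_N)$ is called \emph{convergent and evanescent} if $\kappa_N/N\to0$ and if $\lambda_N(i)/\kappa_N$ converges for every $i\geq2$.

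\begin{proposition}\label{prop:classes}
If $(\lambda_N)$ is convergent and evanescent, and $S^N$ is replaced by the $\lambda_N$-random walk, then $X_N$ still converges in $L^2$ to a constant.
\end{proposition}

\begin{proof}
Take $\Pi$ with intensity $ds\otimes\nu_N$, where $\nu_N$ is uniform on $\lambda_N$ with mass $N/\kappa_N$. The particle is moved by $\tau^{-1}$ when the clock runs backwards. The proof of Lemma \ref{lem:bounds}, with $\kappa_N$ in place of $2$, gives $\Var X_N\leq ak^2\kappa_N/N$ and the same bound on $\#V$. By the argument of Section \ref{sec:proofwords}, it suffices to show that $N^{m-1}\Prob(\mathcal{E}_m)$ converges for each $m$.

The \emph{pattern} of $\tau$ is the graph on $[m]$ with an arrow $i\to j$ whenever $\tau(i)=j$. Its components are cycles and chains, possibly with one vertex. Let $Q$ be the finite set of such graphs, the pattern of the identity being excluded. For $q\in Q$, let $c(q)$ be its number of components, and $\nu_N(q)$ the mass of the permutations with pattern $q$. We claim that
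\begin{equation}\label{eq:pattern}
N^{m-c(q)}\nu_N(q)\quad\text{converges.}
\end{equation}

Fix $\tau\in\lambda_N$ and write $c=c(q)$. Conjugating $\tau$ by a uniform permutation, we find
\[
\nu_N(q)=\frac{N}{\kappa_N}\,\frac{Z_N}{N(N-1)\cdots(N-m+1)},
\]
where $Z_N$ counts the injections $f:[m]\to[N]$ such that $\tau(f(i))=f(j)$ exactly when $i\to j$ in $q$. Such an $f$ is determined by its values at one chosen vertex of each component. For a component with $b$ vertices, this value must have period $b$ in the case of a cycle, and period greater than $b$ in the case of a chain. Let $n_1,\dots,n_c$ be the numbers of values so allowed, the first component being one which is not a fixed point. Then $n_1\leq\kappa_N$, the ratio $n_1/\kappa_N$ converges, and each $n_j/N$ tends to $0$ or $1$. A choice of allowed values gives a suitable $f$ unless two of them satisfy $y=\tau^e(x)$ with $|e|\leq m$, which concerns $O(\kappa_NN^{c-2})$ choices. So $Z_N/(\kappa_NN^{c-1})$ converges, and (\ref{eq:pattern}) follows.

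The event $\mathcal{E}_m$ depends only on the times and patterns of those points of $\Pi$ whose pattern is in $Q$. They form a Poisson process on $I\times Q$, so
\[
\Prob(\mathcal{E}_m)=e^{-a\nu_N(Q)}\sum_{n\geq0}\frac1{n!}\sum_{q_1,\dots,q_n\in Q}v(q_1,\dots,q_n)\prod_{j=1}^n\nu_N(q_j).
\]
Here $v(q_1,\dots,q_n)\leq a^n$ is the measure of the set of times in $I^n$ for which $\mathcal{E}_m$ occurs, and it does not depend on $N$. It vanishes unless $q_1,\dots,q_n$ together connect $[m]$, which forces $\sum_j(m-c(q_j))\geq m-1$. Multiply the series by $N^{m-1}$. By (\ref{eq:pattern}), its $n$-th term then converges and is at most $C^n/n!$ for some constant $C$, and $\nu_N(Q)$ converges too. Dominated convergence ends the proof.
\end{proof}

\section{Large $N$ limit of the Wilson loops}
\label{sec:YM}

A \emph{path} is an oriented rectifiable curve in the plane, taken up to reparametrization. Its length is denoted by $\ell(p)$. For two paths we set $\delta(p,p')=\inf\sup_{s\in[0,1]}|p(s)-p'(s)|$, the infimum being over parametrizations. We say that $p_n$ \emph{converges to $p$ with fixed endpoints} if all these paths have the same endpoints, $\delta(p_n,p)\to0$ and $\ell(p_n)\to\ell(p)$.

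Let $p^{(n)}$ be the polygonal path obtained by cutting $p$ into $n$ arcs of equal length and replacing each arc by its chord. Then
\begin{equation}\label{eq:chords}
\ell(p^{(n)})\leq\ell(p),\qquad \delta(p^{(n)},p)\leq\ell(p)/n .
\end{equation}
Length being lower semicontinuous, $p^{(n)}$ converges to $p$ with fixed endpoints.

Let $\mathbb{G}$ be a finite connected planar graph with polygonal edges, $v_0$ a vertex and $T$ a spanning tree. For each bounded face $F$, of area $|F|$, choose a loop $c_F$ which runs once anticlockwise along its boundary, starting from a vertex. The \emph{facial lasso} $\mathsf{l}_F$ goes in $T$ from $v_0$ to that vertex, follows $c_F$, and comes back in $T$.

It is classical that every loop of $\mathbb{G}$ based at $v_0$ is, up to backtracking, a word in the facial lassos. Indeed, it is a word in the loops $g_e$ obtained by joining both ends of an edge $e\notin T$ to $v_0$ in $T$. These edges form a spanning tree of the dual graph, which we root at the unbounded face. If $e$ joins $F$ to its parent, then $\mathsf{l}_F$ contains $g_e^{\pm1}$ exactly once, and its other letters come from edges joining $F$ to its children. So one can solve for the $g_e$, starting from the leaves.

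\begin{definition}\label{def:YM}
Let $U\subset\R^2$ be a convex set containing $0$. An \emph{$\Sn$-Yang-Mills field} on $U$ is a family $(h_p)$ of random elements of $\Sn$, indexed by the paths in $U$, such that:
\begin{enumerate}
\item[(i)] $h_{p^{-1}}=h_p^{-1}$ almost surely, and $h_{pp'}=h_{p'}h_p$ almost surely whenever $pp'$ is defined;
\item[(ii)] for every graph in $U$ and every choice of facial lassos as above, the $h_{\mathsf{l}_F}$ are independent and $h_{\mathsf{l}_F}$ is distributed as $S^N_{|F|}$;
\item[(iii)] if $p_n$ converges to $p$ with fixed endpoints, then $h_{p_n}\to h_p$ in probability.
\end{enumerate}
\end{definition}

For $U=\R^2$, these properties and gauge invariance, which we will not use, are those by which the measure $YM^{\Sn}$ is defined in \cite{Gab3}. Note that (iii) concerns a fixed $N$: no uniformity is assumed. A direct construction of such a field is given in Remark \ref{rem:existence}.

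Let $\mathsf{L}_0(U)$ be the set of loops in $U$ based at $0$. The \emph{Wilson loop} of $l\in\mathsf{L}_0(U)$ is the random variable $W_l^N=\tr(h_l)$. We can now state Gabriel's theorem, with an added modulus of continuity.

\begin{theorem}\label{th:master}
For each $N\geq2$, consider an $\Sn$-Yang-Mills field on $U$. For every $l\in\mathsf{L}_0(U)$, the Wilson loop $W^N_l$ converges in $L^1$, hence in probability, to a constant $\phi(l)$ which depends only on $l$. If $l$ and $l'$ have length at most $L$, then
\begin{equation}\label{eq:modulus}
|\phi(l)-\phi(l')|\leq4\,\delta(l,l')\,\big(L+\delta(l,l')\big).
\end{equation}
In particular, $\phi$ is continuous for the convergence with fixed endpoints. Moreover, for all $l_1,\dots,l_k\in\mathsf{L}_0(U)$,
\[
\E\big[W^N_{l_1}\cdots W^N_{l_k}\big]\underset{N\to\infty}{\longrightarrow}\phi(l_1)\cdots\phi(l_k).
\]
\end{theorem}

The function $\phi$ is the \emph{$\mathfrak{S}(\infty)$-master field}. We begin with a polygonal loop $c$, based anywhere. Its range is a connected graph. Let $t_1,\dots,t_r$ be the areas of its bounded faces. By (i) and (ii), there is a word $w$, depending only on $c$, such that
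\begin{equation}\label{eq:word}
h_c=w(\sigma_1,\dots,\sigma_r),\qquad\text{with $\sigma_j$ independent and distributed as $S^N_{t_j}$.}
\end{equation}
If there is no bounded face, $h_c$ is the identity. Theorem \ref{th:words} thus gives the convergence for polygonal loops. The next two estimates, which hold for every $N$, will give the general case.

\begin{lemma}\label{lem:small}
For every loop $c$ in $U$, we have $\E\|h_c\|\leq\ell(c)^2/4$.
\end{lemma}

\begin{proof}
Suppose first that $c$ is polygonal. As $c$ is closed, each of its two coordinates varies in an interval of length at most $\ell(c)/2$. So $c$ lies in a square of side $\ell(c)/2$, and so do its bounded faces. By (\ref{eq:word}), (\ref{eq:support}) and (\ref{eq:linear}),
\[
\E\|h_c\|\leq t_1+\dots+t_r\leq\ell(c)^2/4 .
\]
For a general $c$, apply this to $c^{(n)}$ and let $n$ go to infinity, using (\ref{eq:chords}) and (iii).
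\end{proof}

\begin{lemma}\label{lem:ladder}
If $l,l'\in\mathsf{L}_0(U)$ have length at most $L$, then
\[
\E\big|W^N_l-W^N_{l'}\big|\leq\E\, d_H(h_l,h_{l'})\leq4\,\delta(l,l')\,\big(L+\delta(l,l')\big).
\]
\end{lemma}

\begin{proof}
The first inequality is (\ref{eq:lip}). For the second, we may assume $L>0$. Let $\varepsilon>\delta(l,l')$, parametrize the loops so that $|l(s)-l'(s)|\leq\varepsilon$ for all $s$, and set $n=\lceil L/\varepsilon\rceil$. Choose times $0=s_0\leq\dots\leq s_n=1$ which cut the loops as $l=p_1\cdots p_n$ and $l'=p'_1\cdots p'_n$, with $\ell(p_j)+\ell(p'_j)\leq2L/n$ for each $j$. Let $\rho_j$ be the segment from $l(s_j)$ to $l'(s_j)$. The loops
\[
l_j=p_1\cdots p_j\,\rho_j\,p'_{j+1}\cdots p'_n
\]
go from $l_0=l'$ to $l_n=l$. One passes from $l_{j-1}$ to $l_j$ by replacing $\rho_{j-1}p'_j$ with $p_j\rho_j$. By (i) and the invariance of $d_H$,
\[
d_H(h_{l_{j-1}},h_{l_j})=\|h_{c_j}\|,\qquad\text{where } c_j=p_j\,\rho_j\,(p'_j)^{-1}\rho_{j-1}^{-1}.
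\]
The loop $c_j$ has length at most $2L/n+2\varepsilon\leq4\varepsilon$. The triangle inequality and Lemma \ref{lem:small} give
\[
\E\, d_H(h_l,h_{l'})\leq4n\varepsilon^2\leq4\varepsilon(L+\varepsilon).
\]
Finally, let $\varepsilon$ decrease to $\delta(l,l')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:master}]
Let $l\in\mathsf{L}_0(U)$ have length $L$. By (\ref{eq:word}) and Theorem \ref{th:words}, $W^N_{l^{(n)}}$ converges in $L^1$, as $N$ goes to infinity, to a constant $\phi_n$ which depends only on $l^{(n)}$. By (\ref{eq:chords}) and Lemma \ref{lem:ladder}, for all $N$ and $n$,
\[
\E\big|W^N_l-W^N_{l^{(n)}}\big|\leq 8L^2/n .
\]
Hence $|\phi_n-\phi_{n'}|\leq8L^2(1/n+1/n')$. So $\phi_n$ has a limit $\phi(l)$, and $|\phi_n-\phi(l)|\leq8L^2/n$. It follows that
\[
\limsup_{N\to\infty}\E\big|W^N_l-\phi(l)\big|\leq16L^2/n
\]
for every $n$, which proves the convergence. Letting $N$ go to infinity in Lemma \ref{lem:ladder} gives (\ref{eq:modulus}). Continuity follows, since a sequence which converges with fixed endpoints has bounded lengths. Lastly, all the quantities involved lie in $[0,1]$, so
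\[
\E\Big|\prod_{j=1}^kW^N_{l_j}-\prod_{j=1}^k\phi(l_j)\Big|\leq\sum_{j=1}^k\E\big|W^N_{l_j}-\phi(l_j)\big|\underset{N\to\infty}{\longrightarrow}0 . \qedhere
\]
\end{proof}

\begin{remark}
The random walk entered this section only through (\ref{eq:linear}) and the convergence in Theorem \ref{th:words}. By Proposition \ref{prop:classes}, Theorem \ref{th:master} therefore holds for the fields associated with any convergent evanescent sequence $(\lambda_N)$. The limit then depends on the sequence.
\end{remark}

\section{Random ramified coverings of the disk}
\label{sec:cov}

Let $\D$ be the closed unit disk, and $Y$ a finite subset of its interior which does not contain $0$. A ramified covering of $\D$ of degree $N$, not necessarily connected, is \emph{simple with ramification locus $Y$} if it is unramified outside $Y$ and if, above each point of $Y$, exactly two sheets meet as in $z\mapsto z^2$. It is \emph{labelled} if the fibre above $0$ is identified with $[N]$. Lifting a loop $l\in\mathsf{L}_0(\D)$ which avoids $Y$ gives a permutation $\mathsf{m}_N(l)$ of this fibre, its \emph{monodromy}.

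The model of \cite{Levy1, Gab3} is the following. First $Y$ is drawn as a Poisson process on $\D$ with intensity $\frac N2dx$. Then the covering is drawn uniformly among the isomorphism classes of labelled simple coverings of degree $N$ with locus $Y$. The range of a rectifiable path has zero area, so $\mathsf{m}_N(l)$ is almost surely defined for each $l$.

\begin{theorem}\label{th:cov}
For every $l\in\mathsf{L}_0(\D)$, the normalized trace $\frac1N\mathrm{Tr}(\mathsf{m}_N(l))$ converges in probability to $\phi(l)$, where $\phi$ is the deterministic continuous function of Theorem \ref{th:master}.
\end{theorem}

For a path $p$ in $\D$ from $x$ to $x'$, set $h_p=\mathsf{m}_N([0,x]\,p\,[x',0])$, the brackets denoting segments. Theorem \ref{th:cov} follows from Theorem \ref{th:master} and the next proposition. The latter is due to T.~L\'evy (see Proposition 5.4.4 of \cite{Levy1}), and we include a proof for completeness.

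\begin{proposition}\label{prop:cov}
The family $(h_p)$ is an $\Sn$-Yang-Mills field on $\D$.
\end{proposition}

\begin{proof}
Monodromy is multiplicative and depends only on the class of a loop in the group $\pi_1(\D\setminus Y,0)=\pi_1(\R^2\setminus Y,0)$. This gives (i). It also gives (iii): almost surely $p$ is at positive distance from $Y$, and then $p_n$ is linearly homotopic to $p$ in $\D\setminus Y$ for large $n$.

A \emph{meridian} around $y\in Y$ is a loop which goes close to $y$, turns once anticlockwise around it, and returns the same way. Two meridians around the same point are conjugate. By the classification of covering spaces (Section 1.3 of \cite{Hatcher}), monodromy identifies our isomorphism classes with the multiplicative maps $\pi_1(\R^2\setminus Y,0)\to\Sn$ which send every meridian to a transposition. Consequently, given $Y$, the monodromies along \emph{any} free basis made of one meridian around each point are independent uniform transpositions.

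To prove (ii), fix $\mathbb{G}$, $v_0$, $T$ and the loops $c_F$. Condition on $Y$, which almost surely avoids $\mathbb{G}$ and $[0,v_0]$. Inside each bounded face $F$, join the corner where $c_F$ starts to the points of $Y\cap F$, by simple polygonal arcs which meet only at that corner. Do the same in the unbounded face, from any of its corners. Together with $T$, these arcs form a tree in the plane, and each point of $Y$ is a leaf. Replace the tip of each arc by a small circle around its endpoint. The resulting graph is a deformation retract of $\R^2\setminus Y$. So the meridians $\gamma_y$ which follow this tree from $v_0$ form a free basis, and the $h_{\gamma_y}$ are independent uniform transpositions.

Cutting a bounded face $F$ along its arcs leaves a disk which contains no point of $Y$. Hence $\mathsf{l}_F$ is homotopic to the product of the $\gamma_y$ for $y\in Y\cap F$, each taken once, in the order in which the arcs leave the corner. Given $Y$, the $h_{\mathsf{l}_F}$ are therefore independent products of $\#(Y\cap F)$ independent uniform transpositions. The bounded faces lie in $\D$, so the numbers $\#(Y\cap F)$ are independent Poisson variables with means $N|F|/2$. This is (ii).
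\end{proof}

\begin{remark}\label{rem:existence}
The same construction works in every disk centered at $0$. Properties (i) and (ii) determine the joint law of the holonomies of finitely many polygonal loops based at $0$, and (iii) extends this to rectifiable loops. Since each $h_p$ above is the holonomy of a loop based at $0$, the fields built in different disks have consistent finite-dimensional laws. Kolmogorov's theorem then gives a Yang-Mills field on $\R^2$. Thus the extension theorem of \cite{Levy1} is not needed for the existence of the field either.
\end{remark}

\section{Computation of the master field on two examples}
\label{sec:comp}

For a polygonal loop, $\phi$ is the sum of the non-negative terms (\ref{eq:um}). If $\chi(\xi)=1$ in that integral, the $m-1$ transpositions of $\xi$ connect $[m]$, so they are the edges of a tree. The particle makes a closed walk through all the vertices, and thus crosses each edge a positive even number of times.

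Let $l$ be a simple polygonal loop enclosing an area $t$. For $l^n$, with $n\geq 1$, the word is $x_1^{n}$ up to orientation. There are $m^{m-2}(m-1)!$ trees on $[m]$ with numbered edges. The product of the edges of a tree, in any order, is an $m$-cycle, because each factor merges two cycles. So the particle returns to $1$ if and only if $m$ divides $n$. In that case it occupies every site at every time, and $A=mt$. We obtain
\[
\phi(l^n)=\sum_{m\mid n}\frac{m^{m-2}}{(m-1)!}\,t^{m-1}e^{-mt},
\]
which is Theorem 2.7 of \cite{Gab3} in the case of transpositions.

Now let $l$ be the loop considered in Section 5 of \cite{Gab3}. It has three faces, with areas $t_1,t_2,t_3$, and its word is $x_3x_2x_1^{-1}x_2x_1$. The interval $I_3$ is swept once, so it carries no edge. The other two are swept twice, so every edge is crossed at both passages of the clock. The tree is therefore a path, which the particle follows during the first two sweeps and retraces during the next two. The third sweep is that of $I_1$, so the path cannot have edges in both $I_1$ and $I_2$. The two sweeps of $I_2$ have the same direction, so it has at most one edge in $I_2$. Three cases remain:
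\begin{itemize}
\item there is no edge: the weight is $1$ and $A=t_1+t_2+t_3$;
\item there are $m-1\geq1$ edges in $I_1$: the weight is $t_1^{m-1}/(m-1)!$ and $A=t_1+2t_2+t_3$;
\item there is one edge in $I_2$: the weight is $t_2$ and $A=2t_1+2t_2+t_3$.
\end{itemize}
Here the weight is the measure of the corresponding set of $\xi$, divided by $((m-1)!)^2$. Summing,
\[
\phi(l)=e^{-t_3}\Big[e^{-t_1-t_2}+(1-e^{-t_1})\,e^{-2t_2}+t_2\,e^{-2t_1-2t_2}\Big].
\]
The arXiv version of \cite{Gab3} has $1-t_2$ in place of the factor $t_2$ in the last term. This is a misprint, since it would give $\phi(l)=2$ when the areas vanish.

\end{document}
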